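\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Vp}{\overline{V}_{+}}
\newcommand{\ob}{\omega^{\beta}}
\newcommand{\obV}{\omega^{\beta,V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\noindent{\LARGE\bf A short proof of return to equilibrium in\\[1mm] perturbative algebraic quantum field theory}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small {\bf Abstract}.
Drago, Faldino and Pinamonti showed that the thermal state of a free massive scalar field on Minkowski spacetime, evolved with an interaction of compact spatial support, converges order by order to the interacting KMS state of Fredenhagen and Lindner. We give a shorter proof. Since the interacting state is stationary, the difference to be estimated is a sum of thermal graphs in which each gap between consecutive interaction times is bridged by a line of its own. A single estimate, obtained from microcausality and Fresnel's formula, bounds all these graphs. The argument covers every microcausal observable and gives the rate $T^{-3/2}$ at each order.}

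\section{Introduction}

Fredenhagen and Lindner \cite{FL} extended Araki's perturbation theory of KMS states \cite{Araki} to perturbative algebraic quantum field theory (pAQFT). From the thermal state $\ob$ of a free massive scalar field and an interaction $V$ they obtain a KMS state $\obV$ for the interacting dynamics $\alpha^V$. It is natural to ask whether the dynamics itself produces this state, namely whether {\bf return to equilibrium} holds:
\begin{equation}\label{eq:rte}
\lim_{T\to\infty}\ob(\alpha^V_T(A))=\obV(A).
\end{equation}
For $C^*$-dynamical systems this question was studied by Robinson \cite{Robinson} and by Bratteli, Kishimoto and Robinson \cite{BKR}. In pAQFT, Drago, Faldino and Pinamonti proved \eqref{eq:rte}, in the sense of formal power series, for every $V$ of compact spatial support \cite[Theorem 3.4]{DFP}.

Their proof has several stages. The two-point function is estimated in timelike directions, with Bessel asymptotics for its vacuum part and a separate argument for its thermal part. This bound is transferred to functionals by treating small and large time separations apart. It yields clustering for the free dynamics and then, through an expansion in connected graphs, for the interacting one. Finally, \eqref{eq:rte} is extracted from a chain of KMS and cocycle identities, in which the cocycle at imaginary time is inverted and evolved. The same strategy is followed on quantum spacetime in \cite[Appendix C]{DMP}. Charged and Dirac fields are considered in \cite{GPS}, and a related stability result for non-equilibrium steady states is derived from the decay of Feynman graphs in \cite[Section 5.1]{HV}.

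Here we prove \eqref{eq:rte} from one identity and one estimate. The identity is the stationarity of $\obV$, which gives
\[
\obV(A)-\ob(\alpha^V_T(A))=(\obV-\ob)(\alpha_T^V(A)).
\]
The right hand side can be expanded in graphs directly, so the chain of KMS and cocycle identities is not needed. The estimate states that a thermal graph is bounded by a factor $(1+|t|)^{-3/2}$ for each line spanning a time $t$. It is proved in momentum space, for all lines at once and for real and complex times together, without special functions and without locating the singularities of the propagator. It thereby also settles two points which are treated only briefly in \cite{DFP}, the bound for several lines and the passage to imaginary times. No result of \cite{DFP} is used.

Several ingredients have earlier sources. The idea of integrating the decay of the lines over a simplex of times is that of \cite[Proposition 3.3]{DFP}. The momentum space form of thermal graphs, and their rapid decrease on the forward cone, come from \cite[Proposition 8 and Theorem 4]{FL}. We reprove the latter in a form which needs no cyclic rearrangement of the imaginary times. The use of stationarity is borrowed from the scattering approach to $C^*$-dynamical systems \cite{Robinson}, \cite[Section 5.4]{BR}. In physical terms, the proof shows that the imaginary branch of the Schwinger--Keldysh contour decouples, cf.\ \cite{LW,BDP}.

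The next section collects the definitions. The third section contains the estimate and the proof of \eqref{eq:rte}, and the fourth some final comments. Stationarity of $\obV$ is known from \cite{FL}; its short proof is included in the appendix.

\section{Thermal states in pAQFT}

\subsection{The free field in the functional approach}

Let $M$ be four dimensional Minkowski spacetime, with $px=-p^0x^0+\mathbf p\cdot\mathbf x$, and let $\overline V_\pm$ be the closed light cones, origin included. We fix a mass $m>0$ and an inverse temperature $0<\beta<\infty$, and we set $\hbar=1$. The {\bf observables} \cite{BF,BDF} form the space $\F$ of polynomial\footnote{Polynomiality is what allows us to set $\hbar=1$. If $\hbar$ is kept as a formal parameter it can be dropped: only Taylor coefficients at $\phi=0$ enter below, and at each order in $\hbar$ and in the coupling constant finitely many graphs contribute.} functionals
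\[
B(\phi)=\sum_n\frac1{n!}\langle B^{(n)},\phi^{\otimes n}\rangle,\qquad \phi\in C^\infty(M;\mathbb R),
\]
which are {\bf microcausal}. This means that each $B^{(n)}$ is a symmetric distribution of compact support whose wave front set contains no covector in $\Vp^n\cup\overline V_-^n$. We write
\[
\hat B(p_1,\dots,p_n):=\langle B^{(n)},e^{i(p_1x_1+\dots+p_nx_n)}\rangle .
\]
The Fourier transform of a compactly supported distribution is rapidly decreasing near every direction which does not occur in its wave front set \cite[Proposition 8.1.3]{Hormander}. Applying this to $B^{(n)}$ multiplied by polynomials, we obtain the following property.
\begin{itemize}
\item[(M)] $\hat B$ and each of its derivatives are polynomially bounded, and they decrease rapidly in a conic neighbourhood of every point of $\Vp^n\setminus\{0\}$.
\end{itemize}

The {\bf free time evolution} is $\alpha_t(B)(\phi):=B(\phi(\,\cdot+te_0))$, with $e_0=(1,\mathbf 0)$. The {\bf free KMS state} $\ob$ is the quasi-free state with two-point function
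\begin{equation}\label{eq:2pt}
\ob_2(x,y)=\int\dd\mu(p)\left(e^{ip(x-y)}+e^{-\beta p^0}e^{-ip(x-y)}\right),\qquad
\dd\mu(p):=\frac{\dd^3\mathbf p}{(2\pi)^3\,2p^0\,(1-e^{-\beta p^0})},
\end{equation}
where $p^0=\sqrt{\mathbf p^2+m^2}$. Different Hadamard functions define isomorphic products on $\F$. We use the one built from $\ob_2$, for which
\[
B\star C=e^{\langle\ob_2,\frac{\delta^2}{\delta\phi\,\delta\phi'}\rangle}B(\phi)C(\phi')\Big|_{\phi'=\phi},
\qquad \ob(B)=B(0).
\]
From now on the symbol $\star$ is omitted.

\subsection{The interacting dynamics and its KMS state}

Consider the interaction $V=-\lambda\int\chi(x^0)h(\mathbf x)\mathcal H_I(x)\,\dd^4x$. Here $\mathcal H_I$ is a polynomial in the field and its derivatives, $h\in C_0^\infty(\mathbb R^3)$, and the smooth function $\chi$ vanishes in the far past and equals $1$ on the causal future of a region $\mathcal O$. The {\bf interacting algebra} $\F_I(\mathcal O)\subset\F[[\lambda]]$ is generated by the images $\mathscr R_V(F)$, under the Bogoliubov map, of the local functionals supported in $\mathcal O$. It evolves by $\alpha^V_t(\mathscr R_V(F))=\mathscr R_V(\alpha_t(F))$.

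By \cite[Section 3]{FL}, $\alpha_t^V(A)=U_V(t)\alpha_t(A)U_V(t)^{-1}$, where
\[
\dot U_V(t)=iU_V(t)K_t,\qquad U_V(0)=1,\qquad K_t:=\alpha_t(K),\qquad
K:=\lambda\,\mathscr R_V\Big(\int h\dot\chi\,\mathcal H_I\,\dd^4x\Big).
\]
Since $h$ has compact support, $K\in\lambda\F[[\lambda]]$, and this is all we shall use about $K$. With $TS_k:=\{0\le t_1\le\dots\le t_k\le T\}$, the evolution is given for $T\geq0$ by the Dyson series
\begin{equation}\label{eq:dyson}
\alpha^V_T(A)=\sum_{k\ge0}i^k\int_{TS_k}\dd t\;[K_{t_1},[K_{t_2},\dots[K_{t_k},\alpha_T(A)]\dots]],
\end{equation}
which makes sense for every $A\in\F[[\lambda]]$. As usual, the time integrals commute with products and with $\ob$.

The {\bf interacting KMS state} of \cite{FL} is $\obV(A):=\nu(A)/\nu(1)$, where $\nu(A)$ is the value at $t=i\beta$ of the analytic continuation of $t\mapsto\ob(A\,U_V(t))$. Explicitly,
\begin{equation}\label{eq:nu}
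\nu(A)=\sum_{n\ge0}(-1)^n\int_{\beta S_n}\dd u\;\ob(A\,K_{iu_1}\cdots K_{iu_n}).
\end{equation}
Complex times always refer to analytically continued correlation functions, which are written out in \eqref{eq:wick} below. Notice that $\nu(1)=1+O(\lambda)$ is invertible. The state $\obV$ is {\bf stationary} (see \cite{FL} or Proposition \ref{pr:stat}):
\begin{equation}\label{eq:stat}
\nu(\alpha^V_T(A))=\nu(A).
\end{equation}

\section{Decay of thermal graphs and stability}

Let $B_1,\dots,B_N\in\F$. In their product, a contraction of the factor $i$ with a factor $j>i$ contributes one of the two terms of \eqref{eq:2pt}. We draw the first term as a line $i\to j$ and the second as a line $j\to i$, so that every line carries positive energy. Wick's theorem then reads\footnote{For real times and a mollified $\ob_2$ this is Fubini's theorem. The mollifier is removed on the left by the sequential continuity of H\"ormander's product \cite[Section 8.2]{Hormander}, and on the right by dominated convergence, using Proposition \ref{pr:decay}.}
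\begin{equation}\label{eq:wick}
\ob\big(\alpha_{z_1}(B_1)\cdots\alpha_{z_N}(B_N)\big)=\sum_G\frac{F_G(z)}{\prod_{i\ne j}n_{ij}!},
\qquad
F_G(z):=\int\prod_{l}\dd\mu(p_l)\,e^{i\zeta_lp_l^0}\;\prod_{v=1}^N\hat B_v(P_v).
\end{equation}
The sum is finite. It runs over the directed graphs $G$ on $\{1,\dots,N\}$ with $n_{ij}$ lines from $i$ to $j$ and no line from a vertex to itself. The list $P_v$ contains $p_l$ for each line $l$ leaving $v$ and $-p_l$ for each line entering $v$. For a line $l$ from $i$ to $j$,
\begin{equation}\label{eq:zeta}
\zeta_l:=\begin{cases}z_j-z_i,& i<j,\\ z_j-z_i+i\beta,& i>j.\end{cases}
\end{equation}
The next proposition shows that \eqref{eq:wick} gives the analytic continuation to the tube
\[
\mathcal T_N:=\{z\in\mathbb C^N\,|\;0\le\Im z_1\le\dots\le\Im z_N\le\beta\},
\]
and it contains all the analysis we need. We set $w(t):=(1+|t|)^{-3/2}$.

\begin{proposition}\label{pr:decay} (Decay of thermal graphs)
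The integral $F_G$ converges absolutely on $\mathcal T_N$. It is holomorphic in the interior and smooth up to the boundary, and there is a constant $C$ such that
\[
|F_G(z)|\le C\prod_l w(\Re\zeta_l),\qquad z\in\mathcal T_N .
\]
\end{proposition}

\begin{proof}
Let $L$ be the number of lines and write $\zeta_l=\tau_l+id_l$. By \eqref{eq:zeta}, $0\le d_l\le\beta$. Moreover, the $d_l$ add up to at least $\beta$ along any directed cycle, because the $z$'s telescope and at least one line of the cycle has $i>j$.

We first show that
\[
g(P):=e^{-\sum_ld_lp_l^0}\prod_v\hat B_v(P_v),\qquad P=(p_1,\dots,p_L),
\]
decreases rapidly on $\Vp^L$, uniformly in $z$. On this cone all factors of $g$ are polynomially bounded, and the set of directions is compact. Hence it suffices to find, in a conic neighbourhood of each $P^*\in\Vp^L\setminus\{0\}$, one factor which decreases rapidly. Consider the lines with $p_l^*\ne0$.
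\begin{itemize}
\item If they contain a directed cycle, then near the direction $P^*$ we have $p_l^0\ge c|P|$ on this cycle, for some $c>0$. The exponential is thus at most $e^{-c\beta|P|}$.
\item Otherwise some vertex $v$ emits one of them and receives none. Then $P_v^*\in\Vp^n\setminus\{0\}$, with $n$ the valence of $v$, and $|P_v|\geq c|P|$ near the direction $P^*$. By (M), $\hat B_v(P_v)$ decreases rapidly there.
\end{itemize}
Since $d_l\le\beta$, the same argument applies to every derivative of $g$.

We now parametrize the mass shell by $q\in\mathbb R^3$:
\[
p^0=m+|q|^2,\qquad \mathbf p=q\sqrt{2m+|q|^2},\qquad
\dd\mu(p)=\frac{\sqrt{2m+|q|^2}}{(2\pi)^3(1-e^{-\beta p^0})}\,\dd^3q .
\]
As $m>0$, both $p(q)$ and the density are smooth with polynomially bounded derivatives. Therefore
\[
F_G(z)=e^{im\sum_l\tau_l}\int_{\mathbb R^{3L}}e^{i\sum_l\tau_l|q_l|^2}f_z(q_1,\dots,q_L)\,\dd^{3L}q,
\]
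where $f_z$ stays in a bounded subset of the Schwartz space $\mathcal S(\mathbb R^{3L})$. In particular, the integral in \eqref{eq:wick} converges absolutely and can be differentiated in $z$ under the integral sign. Finally, we apply Fresnel's formula
\[
\int e^{i\tau|q|^2}f(q)\,\dd^3q=\Big(\frac{i}{4\pi\tau}\Big)^{3/2}\int e^{-i|y|^2/4\tau}\hat f(y)\,\dd^3y
\]
in each variable $q_l$ with $|\tau_l|\ge1$. This bounds $|F_G(z)|$ by $\prod_{|\tau_l|\ge1}|\tau_l|^{-3/2}$ times the $L^1$ norm of a partial Fourier transform of $f_z$, and these norms are bounded uniformly in $z$.
\end{proof}

We can now prove return to equilibrium. For $A\in\F_I(\mathcal O)$, the last assertion of the following theorem is \cite[Theorem 3.4]{DFP}.

\begin{theorem}\label{th:stability} (Stability)
Let $V$ have compact spatial support and let $A\in\F[[\lambda]]$. For every $r\ge0$, the coefficient of $\lambda^r$ in
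\[
\obV(A)-\ob(\alpha_T^V(A)),\qquad T\geq0,
\]
is bounded in modulus by $C_r(1+T)^{-3/2}$, with $C_r$ independent of $T$. In particular, $\lim_{T\to\infty}\ob(\alpha_T^V(A))=\obV(A)$ in the sense of formal power series.
\end{theorem}

\begin{proof}
By stationarity \eqref{eq:stat} and the expansions \eqref{eq:dyson} and \eqref{eq:nu},
\begin{align}
\nu(1)\Big(\obV(A)-\ob(\alpha_T^V(A))\Big)&=\nu(\alpha_T^V(A))-\ob(\alpha_T^V(A))\,\nu(1)\notag\\
&=\sum_{k\ge0,\;n\ge1}i^k(-1)^n\int_{TS_k}\dd t\int_{\beta S_n}\dd u\;\Big(\ob(XY)-\ob(X)\ob(Y)\Big),\label{eq:diff}
\end{align}
where
\[
X:=[K_{t_1},\dots[K_{t_k},\alpha_T(A)]\dots],\qquad Y:=K_{iu_1}\cdots K_{iu_n}.
\]
The series $\nu(1)$ is invertible and independent of $T$, so it suffices to estimate \eqref{eq:diff}. A given order in $\lambda$ consists of finitely many terms, in which $A$ and each $K$ are replaced by one of their coefficients in $\F$. We fix one such term.

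Give the label $0$ to all factors of $Y$, the label $j$ to $K_{t_j}$, and the label $k+1$ to $\alpha_T(A)$. With $t_0:=0$ and $t_{k+1}:=T$, a factor with label $j$ sits at a time with real part $t_j$. Write $X$ as a signed sum of $2^k$ products and apply \eqref{eq:wick} to each of them, regarding the graphs as drawn on the factors. We claim that a graph contributes to \eqref{eq:diff} only if
\begin{center}
\emph{for each $j=0,\dots,k$, some line joins a factor with label $j$ to one with a larger label.}
\end{center}
Indeed, the graphs which violate this for $j=0$ add up to $\ob(X)\ob(Y)$, which is subtracted. Suppose that a graph violates it for some $j\ge1$. The two terms of the $j$-th commutator have opposite signs, and they differ only in the position of $K_{t_j}$ relative to the factors with larger labels. No line joins $K_{t_j}$ to these factors, so all the $\zeta_l$ are the same in the two terms, and the contributions cancel.

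Every remaining graph thus has $k+1$ distinct lines $l_0,\dots,l_k$ with $|\Re\zeta_{l_j}|\ge t_{j+1}-t_j$. Using $w\le1$ for the other lines, Proposition \ref{pr:decay} gives
\[
\big|\ob(XY)-\ob(X)\ob(Y)\big|\le C\prod_{j=0}^kw(t_{j+1}-t_j),
\]
uniformly in $u\in\beta S_n$. One of the $k+1$ gaps $t_{j+1}-t_j$ is at least $T/(k+1)$. Integrating over the other $k$ gaps, and using $\int_0^\infty w=2$, we conclude that
\[
\int_{TS_k}\dd t\;\prod_{j=0}^kw(t_{j+1}-t_j)\le(k+1)\,2^k\,w\Big(\frac T{k+1}\Big)\le 2^k(k+1)^{5/2}\,w(T).\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The exponent $3/2$ cannot be improved in general. Take $\mathcal H_I=\phi$ and $A=\int a\phi\,\dd^4x$ with a real test function $a$, and put $f=h\dot\chi$. The first order of \eqref{eq:diff} is
\[
-\Re\int\frac{\dd^3\mathbf p}{(2\pi)^3(p^0)^2}\;\hat a(p)\,\overline{\hat f(p)}\,e^{-ip^0T}.
\]
By stationary phase this equals $c\,T^{-3/2}\cos(mT+\theta)+O(T^{-5/2})$, with $c\ne0$ whenever $\hat a$ and $\hat f$ do not vanish at $(m,\mathbf 0)$.

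\section{Concluding comments}

Return to equilibrium in pAQFT follows from the stationarity of the interacting state and from the integrable decay of thermal lines, which is the dispersive estimate for the free Schr\"odinger equation in the variables $q$. The compact spatial support of $V$ enters only through $K\in\lambda\F[[\lambda]]$. The constants $C_r$ depend on the cutoff $h$, in agreement with the failure of \eqref{eq:rte} in the adiabatic limit found in \cite[Section 4]{DFP}. We have not considered that limit, nor the steady states constructed from it in \cite{DFP}. We have also made no attempt to control the growth of $C_r$ with $r$, so the result, like the original one, concerns formal power series only.

\appendix

\section{Stationarity of the interacting state}

The following fact is contained in the KMS property of $\obV$ established in \cite{FL}. The proof is the usual computation of Araki's perturbation theory, and it uses only \eqref{eq:wick} and the smoothness stated in Proposition \ref{pr:decay}.

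\begin{proposition}\label{pr:stat}
For every $A\in\F[[\lambda]]$ and $T\ge0$ we have $\nu(\alpha_T^V(A))=\nu(A)$.
\end{proposition}

\begin{proof}
Let $\delta:=\frac{\dd}{\dd t}\alpha_t|_{t=0}$, which maps $\F$ to itself. Shifting the integration variables in \eqref{eq:dyson} by $T$ and differentiating, we get
\[
\frac{\dd}{\dd T}\alpha^V_T(A)=\delta(\alpha^V_T(A))+i[K,\alpha^V_T(A)].
\]
The correlation functions are smooth in all their times, so the derivative can be taken under $\nu$. It is therefore enough to show that $\nu(\delta B)=-i\nu([K,B])$ for every $B$.

Two properties of the correlation functions can be read off from \eqref{eq:zeta}. They depend only on differences of times, and a last factor at time $i\beta$ can be moved to the first place at time $0$, since this changes no $\zeta_l$. The first property gives $\ob(\delta B)=0$ and, for $n\ge1$,
\[
\ob(\delta B\;K_{iu_1}\cdots K_{iu_n})=i\,(\partial_{u_1}+\dots+\partial_{u_n})\,\ob(B\,K_{iu_1}\cdots K_{iu_n}).
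\]
We integrate over $\beta S_n$. The vector $(1,\dots,1)$ is tangent to the faces $u_j=u_{j+1}$, so only the faces $u_n=\beta$ and $u_1=0$ contribute, with signs $+$ and $-$ respectively. Using the second property on the former, we find
\[
\int_{\beta S_n}\dd u\;\ob(\delta B\;K_{iu_1}\cdots K_{iu_n})
=i\int_{\beta S_{n-1}}\dd u\;\ob\big((KB-BK)\,K_{iu_1}\cdots K_{iu_{n-1}}\big).
\]
Multiplying by $(-1)^n$ and summing over $n$ gives $\nu(\delta B)=-i\nu([K,B])$.
\end{proof}

\begin{thebibliography}{DMP19}

\bibitem[Ar73]{Araki}
H.~Araki, \emph{``Relative Hamiltonian for faithful normal states of a von Neumann algebra,''} Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 9} (1973) 165--209.

\bibitem[BDP19]{BDP}
J.~Braga de G\'oes Vasconcellos, N.~Drago, N.~Pinamonti, \emph{``Equilibrium states in Thermal Field Theory and in Algebraic Quantum Field Theory,''} arXiv:1906.04098.

\bibitem[BKR78]{BKR}
O.~Bratteli, A.~Kishimoto, D.~W.~Robinson, \emph{``Stability properties and the KMS condition,''} Commun.\ Math.\ Phys.\ {\bf 61} (1978) 209--238.

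\bibitem[BR97]{BR}
O.~Bratteli, D.~W.~Robinson, \emph{``Operator algebras and quantum statistical mechanics 2,''} Springer, Berlin (1997).

\bibitem[BDF09]{BDF}
R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, \emph{``Perturbative algebraic quantum field theory and the renormalization groups,''} Adv.\ Theor.\ Math.\ Phys.\ {\bf 13} (2009) 1541--1599.

\bibitem[BF00]{BF}
R.~Brunetti, K.~Fredenhagen, \emph{``Microlocal analysis and interacting quantum field theories: Renormalization on physical backgrounds,''} Commun.\ Math.\ Phys.\ {\bf 208} (2000) 623.

\bibitem[DMP19]{DMP}
S.~Doplicher, G.~Morsella, N.~Pinamonti, \emph{``Perturbative Algebraic Quantum Field Theory on Quantum Spacetime: Adiabatic and Ultraviolet Convergence,''} arXiv:1906.05855.

\bibitem[DFP18]{DFP}
N.~Drago, F.~Faldino, N.~Pinamonti, \emph{``On the stability of KMS states in perturbative algebraic quantum field theories,''} Commun.\ Math.\ Phys.\ {\bf 357} (2018) 267, arXiv:1609.01124.

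\bibitem[FL14]{FL}
K.~Fredenhagen, F.~Lindner, \emph{``Construction of KMS States in Perturbative QFT and Renormalized Hamiltonian Dynamics,''} Commun.\ Math.\ Phys.\ {\bf 332} (2014) 895, arXiv:1306.6519.

\bibitem[GPS23]{GPS}
S.~Galanda, N.~Pinamonti, L.~Sangaletti, \emph{``Secular growths and their relation to equilibrium states in perturbative QFT,''} arXiv:2312.00556.

\bibitem[HV18]{HV}
T.-P.~Hack, R.~Verch, \emph{``Non-equilibrium steady states for the interacting Klein-Gordon field in 1+3 dimensions,''} arXiv:1806.00504.

\bibitem[H\"o90]{Hormander}
L.~H\"ormander, \emph{``The Analysis of Linear Partial Differential Operators I,''} 2nd ed., Springer, Berlin (1990).

\bibitem[LW87]{LW}
N.~P.~Landsman, Ch.~G.~van Weert, \emph{``Real- and imaginary-time field theory at finite temperature and density,''} Phys.\ Rep.\ {\bf 145} (1987) 141.

\bibitem[Ro73]{Robinson}
D.~W.~Robinson, \emph{``Return to equilibrium,''} Commun.\ Math.\ Phys.\ {\bf 31} (1973) 171--189.

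\end{thebibliography}
\end{document}
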